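\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^{d-2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Keller--Segel flow from measures concentrated in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the parabolic-elliptic Keller--Segel system in $\R^d$, $d\geq3$, started from a measure with continuous density $\theta$ on a closed $C^1$ submanifold of codimension two, plus an arbitrary non-negative function in $L^{d/2}$. We prove that a solution with scale-invariant bounds exists if and only if $\max\theta<8\pi$. The solution we construct is the limit of the smooth solutions with mollified data. At small times it is described, across the submanifold, by the planar self-similar profiles, and this property determines it. For $d=3$ this settles the problem of curved filaments left open by Tu, who treated small perturbations of a straight line.
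\end{abstract}

\maketitle

\section{Introduction}

For a bounded, integrable density $u_0\geq0$ on $\R^d$, the Keller--Segel system
\begin{align}\label{KS}
\partial_tu=\Delta u-\dv(u\,K*u),\qquad K(x)=-\frac{x}{|\mathbb S^{d-1}|\,|x|^d},
\end{align}
has a unique bounded solution for a short time. Here $K*u=\nabla v$, where $-\Delta v=u$. The lifespan provided by the classical theory shrinks to zero as $\|u_0\|_\infty$ grows, so other arguments are needed to start the flow from a measure.

In the plane this problem is well understood. The critical mass is $8\pi$, see \cite{BDP}. Senba--Suzuki \cite{SS} constructed weak solutions from measures whose atoms are all smaller than $8\pi$. Under the same condition, Bedrossian--Masmoudi \cite{BM} proved that there is exactly one mild solution, and that it is bounded by $C/t$; see also \cite{BZ1}. Their work builds on that of Gallagher--Gallay \cite{GG} on the vorticity equation. Near an atom of mass $m$ the solution is modelled on the self-similar solution of mass $m$.

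For $d\geq3$, the singular measures which scale like a planar atom live on sets of codimension two. In $\R^3$ they are filaments. Concentration on such sets is produced by the equation itself: Hou--Nguyen--Song \cite{HNS} and Buseghin--D\'avila--del Pino--Musso \cite{BDdPM} constructed smooth solutions which collapse onto rings. Filaments of small density are covered by the small data theory in the critical Morrey space \cite{Bi,LR}. For large radial data in that space we refer to \cite{BKP,BZ2}. The closest result to ours is due to Tu \cite{Tu}, who proved global well-posedness in $\R^3$ for a straight line of constant density $m<8\pi$ plus a perturbation which is small in a critical norm. His method follows the work of Bedrossian--Germain--Harrop-Griffiths \cite{BGH} on vortex filaments in the Navier--Stokes equations. Tu expects the planar self-similar solution to govern the evolution of every smooth embedded curve, and records this as an open problem \cite[Section 1]{Tu}.

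We solve this problem in all dimensions, for submanifolds of class $C^1$ and for variable densities. We also show that the bound $8\pi$ is necessary.

\textbf{Main statement.} Let $d\geq3$. For a measure or function $f$ on $\R^d$, and for a function $w$ on $\R^d\times(0,T]$, put
\[
\|f\|_M=\sup_{x\in\R^d,\,r>0}r^{2-d}\,|f|(B_r(x)),\qquad
\|w\|_{X_T}=\sup_{0<t\leq T}\big(\|w(t)\|_M+t\|w(t)\|_\infty\big).
\]
Both norms are invariant under the scaling of \eqref{KS}.

\begin{defn}
A \emph{Type I solution} on $(0,T]$ with datum $\mu$ is a smooth solution $u\geq0$ of \eqref{KS} such that $\|u\|_{X_T}<\infty$ and $u(t)\to\mu$ vaguely as $t\searrow0$.
\end{defn}

If $\|\mu\|_M<\infty$ and $u$ has bounded mass, then the condition $\|u\|_{X_T}<\infty$ just says that $u\leq C/t$ (Lemma \ref{drift}). For $0<m<8\pi$ we write $t^{-1}G_m(|x|/\sqrt t)$ for the self-similar solution of mass $m$ in the plane, and we set $G_0=0$. For $\eta>0$ we write $u_\eta$ for the bounded solution with datum $e^{\eta\Delta}\mu$, and $T_\eta$ for its maximal time of existence.

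\begin{thm}\label{main}
Let $\Gamma\subset\R^d$ be a compact embedded $C^1$ submanifold of dimension $d-2$, without boundary. Let $\theta:\Gamma\to[0,\infty)$ be continuous, let $0\leq f\in L^{d/2}(\R^d)$, and put
\[
\mu=\theta\,\Haus|_\Gamma+f\,dx.
\]
There is a Type I solution with datum $\mu$ on some interval $(0,T]$ if and only if
\[
\max_\Gamma\theta<8\pi.
\]
In that case $T$ and the solution $u$ can be chosen with the following properties.
\begin{enumerate}
\item $T_\eta>T$ for all $\eta>0$, and $u_\eta\to u$ smoothly on compact subsets of $\R^d\times(0,T]$ as $\eta\searrow0$.
\item If $p(x)\in\Gamma$ is any point nearest to $x$, then
\begin{align}\label{profile}
\lim_{t\searrow0}\ \sup_{x\in\R^d}\Big|\,t\,u(x,t)-G_{\theta(p(x))}\Big(\frac{\dist(x,\Gamma)}{\sqrt t}\Big)\Big|=0.
\end{align}
\item Every Type I solution with datum $\mu$ which satisfies \eqref{profile} agrees with $u$ as long as both are defined.
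\end{enumerate}
If instead $f=0$ and $\int_\Gamma\theta(\theta-8\pi)\,d\Haus>0$, then $T_\eta\leq C/|\log\eta|$ for small $\eta$.
\end{thm}

\begin{rem}
For constant $\theta$ and $f=0$, the lifespans $T_\eta$ are therefore bounded from below if $\theta<8\pi$ and tend to zero if $\theta>8\pi$. This dichotomy does not refer to any class of singular solutions. For general $\theta$, our non-existence statement concerns Type I solutions. As in \cite{BGH,Tu}, uniqueness is proved among solutions close to the self-similar profile; Theorem \ref{unique} gives a quantitative form. We do not know whether it holds among all Type I solutions. For other singular data, non-uniqueness does occur in higher dimensions \cite{LP}.
\end{rem}

At a small scale, and about any centre, $\mu$ is close to a constant density on a plane. It is close only in the weak sense, since the two measures are typically mutually singular, and so the perturbation theory of \cite{Tu} does not apply. We do not straighten $\Gamma$. Instead we compare the drift $K*u_\eta$, at each point and each time, with the drift of whichever planar solution fits the datum there. If this comparison failed for the first time at a small scale, a blow-up would give a second solution with planar datum, close to the planar solution. We exclude it by a Liouville theorem for the linearised equation.

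The argument sees $\mu$ only through its weak distance to planar measures. It therefore also applies to slightly bent corners and small jumps of the density, and it gives global solutions from entire graphs of small Lipschitz constant. The general statement is Theorem \ref{general}.

\textbf{Outline.} Section \ref{prelim} collects basic estimates and introduces the model class of planar measures.

Section \ref{stability} contains the linear theory. We first estimate advection-diffusion equations whose drift is bounded by $B/\sqrt t$, with $B$ arbitrary and no condition on the divergence. This lets us control the difference of two solutions by the pointwise size of the difference of their drifts, a quantity which survives blow-up. We then prove the Liouville theorem. Its planar ingredient is the quadratic form studied by Campos--Dolbeault \cite{CD} and in \cite{BM}. As in \cite{BGH,Tu}, bounded frequencies along the plane are treated as a perturbation of the two-dimensional problem at small times.

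In Section \ref{uniform} we derive uniqueness, and bounds for $u_\eta$ which do not depend on $\eta$. Two of our devices, the factorisation of a linear propagator on a product and a continuity argument run at all points of the singular set at once, were used by Lavoyer \cite{La} for the Ricci flow out of edge singularities. In Section \ref{solution} we pass to the limit and identify the tangent flows. Section \ref{sharp} treats densities which reach $8\pi$.

\section{Preliminaries}\label{prelim}

Constants may always depend on $d$. For every $\varrho>0$, a dyadic decomposition gives
\begin{align}\label{kernel}
\int_{|y|\leq\varrho}|K(y)||f(x-y)|\,dy\leq C\varrho\|f\|_\infty,\qquad
\int_{|y|\geq\varrho}|K(y)||f(x-y)|\,dy\leq\frac C\varrho\|f\|_M.
\end{align}
Hence $\|K*f\|_\infty^2\leq C\|f\|_M\|f\|_\infty$, and $\sqrt t\,|K*w|\leq C\|w\|_{X_T}$. For $k=0,1$ we also have
\begin{align}\label{heat}
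\|\nabla^ke^{t\Delta}f\|_M+t\|\nabla^ke^{t\Delta}f\|_\infty\leq Ct^{-k/2}\|f\|_M,
\end{align}
and $e^{t\Delta}$ does not increase $\|\cdot\|_M$. Let $\|f\|_Y=\|f\|_M+\|f\|_\infty$. Then $\|f\,K*g\|_Y\leq C\|f\|_Y\|g\|_Y$. By the contraction principle, a non-negative datum in $Y$ generates a unique solution in $Y$. This solution is non-negative, and it continues as long as its $Y$ norm stays bounded.

We denote rescalings by
\[
\mu_{x,r}(E)=r^{2-d}\mu(x+rE),\qquad u_{x,r}(y,s)=r^2u(x+ry,r^2s).
\]
Fix a metric $\bd$ for the vague convergence of non-negative Radon measures. Each set $\{\mu\geq0:\|\mu\|_M\leq A\}$ is compact and invariant under rescaling.

The difference $w=u-\tilde u$ of two solutions satisfies
\begin{align}\label{diff}
\partial_tw=\Delta w-\dv(w\,K*u+\tilde u\,K*w).
\end{align}
We say that $w$ has \emph{zero datum} if $w(t)\to0$ in distributions as $t\searrow0$.

\begin{lem}\label{compact}
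Let $u_j$ be Type I solutions with data $\mu_j$, bounded in $X_T$. All derivatives of $u_j$ and $K*u_j$ are uniformly bounded on $\R^d\times[t_0,T]$ for each $t_0>0$. A subsequence converges locally smoothly, together with its drifts, to a Type I solution whose datum is the vague limit of the $\mu_j$. The same holds for solutions $w_j$ of \eqref{diff} with zero datum, provided that $w_j$, $u_j$ and $\tilde u_j$ are bounded in $X_T$.
\end{lem}

\begin{proof}
The flux is bounded for $t\geq t_0/2$, so the solutions are uniformly H\"older continuous for $t\geq t_0$. Convolution with $K$ gains one derivative in H\"older spaces, the far part of the integral being controlled by the Morrey norm. Schauder estimates then bound all derivatives. The drifts converge by \eqref{kernel}. If $\varphi$ is smooth and supported in a ball of radius $r$, the equation gives
\begin{align}\label{attain}
\Big|\int\varphi\,u_j(t)-\int\varphi\,d\mu_j\Big|\leq Cr^{d-2}\big(t\|\Delta\varphi\|_\infty+\sqrt t\,\|\nabla\varphi\|_\infty\big),
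\end{align}
where $C$ depends only on the bound in $X_T$. This identifies the datum of the limit. The argument for $w_j$ is identical.
\end{proof}

The next lemma shows that a bound on the drift controls the whole solution.

\begin{lem}\label{drift}
Let $\|\mu\|_M<\infty$.
\begin{enumerate}
\item If $u$ is a Type I solution with datum $\mu$ and $|K*u|\leq B/\sqrt t$, then
\begin{align}\label{pointwise}
\|u\|_{X_T}\leq C(B)\|\mu\|_M,\qquad u(x,t)\leq C(B)\,t^{-d/2}\int e^{-|x-y|/\sqrt t}\,d\mu(y).
\end{align}
\item A smooth solution $u\geq0$ with datum $\mu$, bounded mass and $u\leq C/t$ is of Type I.
\end{enumerate}
\end{lem}

\begin{proof}
The weight
\begin{align}\label{weight}
\rho(y)=\rho_{x,r}(y)=\exp\Big(-\sqrt{1+|y-x|^2/r^2}\Big)
\end{align}
satisfies $|\nabla\rho|\leq\rho/r$ and $\Delta\rho\leq\rho/r^2$. Put $\beta(t)=\|K*u(t)\|_\infty$. In both cases, testing the equation with $\rho$ gives
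\begin{align}\label{gronwall}
\int\rho\,u(t)\leq\exp\Big(\frac t{r^2}+\frac1r\int_0^t\beta\Big)\int\rho\,d\mu.
\end{align}
Suppose $\beta\leq B/\sqrt t$. Then \eqref{gronwall} bounds the mass of $u(t)$ in $B_r(x)$ by $C(B)\|\mu\|_Mr^{d-2}$ for $r\geq\sqrt t$. We use the local boundedness estimate for equations $\partial_tw=\Delta w-\dv(bw+F)$ with $|b|\leq B/\sqrt t$ (see \cite[Chapter III]{LSU}). With $Q=B_{\sqrt t}(x)\times[t/2,t]$, it reads
\begin{align}\label{moser}
|w(x,t)|\leq C(B)\Big(t^{-d/2-1}\iint_Q|w|+\sqrt t\,\sup_Q|F|\Big).
\end{align}
Together with \eqref{gronwall} this gives the pointwise bound in \eqref{pointwise}. The pointwise bound in turn controls the balls with $r\leq\sqrt t$.

For (2) it remains to show that $\beta\leq C/\sqrt t$. The inequality $|K|*g\leq C\|g\|_1^{1/d}\|g\|_\infty^{1-1/d}$ shows that $\beta$ is integrable. Let $D(t)=\sqrt t+\int_0^t\beta$. By \eqref{gronwall}, the mass of $u(t)$ in a ball of radius $r\geq D(t)$ is at most $Cr^{d-2}$. Apply the same inequality to the restriction of $u(t)$ to $B_D(x)$, and sum dyadically outside this ball. Since $D\geq\sqrt t$, we obtain
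\[
D'\leq Ct^{-1/2}+CD^{1-2/d}t^{1/d-1}\leq CD^{1-2/d}t^{1/d-1}.
\]
Thus $(D^{2/d})'\leq Ct^{1/d-1}$. Hence $D\leq C\sqrt t$ and $\beta\leq C/\sqrt t$.
\end{proof}

We need the following result about the plane.

\begin{thm}[{\cite[Theorem 2 and Proposition 1]{BM}}]\label{BMthm}
Let $\lambda\geq0$ be a finite measure on $\R^2$ whose atoms are smaller than $8\pi$. Locally in time, the Duhamel formulation of \eqref{KS} with datum $\lambda$ has exactly one solution which is weak-$*$ continuous in the finite non-negative measures and satisfies $\sup_t t^{1/4}\|u(t)\|_{4/3}<\infty$. For $\lambda=m\delta_0$ with $0<m<8\pi$, it is $t^{-1}G_m(|x|/\sqrt t)$, where $G_m$ is smooth, positive, non-increasing and of mass $m$.
\end{thm}

From here to the end of Section \ref{solution} we fix $m_*\in(0,8\pi)$.

\begin{defn}
The \emph{model class} $\cP=\cP(m_*)$ consists of the measures
\[
\nu=e^{a\Delta}\big(m\,\Haus|_P\big),\qquad 0\leq m\leq m_*,\quad a\geq0,
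\]
where $P\subset\R^d$ is an affine plane of dimension $d-2$.
\end{defn}

This class is invariant under rescaling and under the heat semigroup. It is compact, because $\nu\to0$ when $a\to\infty$ or when $P$ leaves every compact set.

\begin{lem}\label{models}
For each $\nu\in\cP$ there is exactly one solution $U_\nu$ on $\R^d\times(0,\infty)$ with datum $\nu$ which is of Type I and invariant under translations along $P$. It satisfies
\[
\sqrt t\,|K*U_\nu|\leq B_0(m_*),\qquad (U_\nu)_{x,r}=U_{\nu_{x,r}}.
\]
Both $U_\nu$ and $K*U_\nu$ depend continuously on $\nu$, locally uniformly for $t>0$.
\end{lem}

\begin{proof}
Write $x=(x',z)\in\R^2\times\R^{d-2}$ with $P=\{x'=0\}$, and let $K_2$ be the planar kernel. Since
\begin{align}\label{descent}
\int_{\R^{d-2}}K(x',z)\,dz=(K_2(x'),0),
\end{align}
solutions independent of $z$ are planar solutions. The Type I bound gives them bounded mass and places them in the class of Theorem \ref{BMthm}. This proves uniqueness, and hence the scaling property.

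Let $a>0$. The local bounded solution is radial and has mass $m$. We use the comparison principle for partial masses, as in \cite{BKLN}. The mass $M(y,t)$ in the disc $|x'|^2<y$ satisfies
\[
M_t=4yM_{yy}+\tfrac1\pi MM_y.
\]
Fix $\kappa\in(m_*,8\pi)$, and put $c=(8-\kappa/\pi)(\kappa-m_*)/\kappa$ and $\overline M=\kappa y/(y+ct)$. A computation shows that $\overline M$ is a supersolution where $y+ct\leq(8-\kappa/\pi)t$. This is exactly the region $\{\overline M\leq m_*\}$. We have $M\leq\overline M$ on its lateral boundary and outside it. Inside it the same holds for small $t$, since $M\leq Cy$. The maximum principle gives $M\leq\overline M$ everywhere, so
\[
|K*U_\nu|=\frac{M}{2\pi\sqrt y}\leq\frac{\kappa}{4\pi\sqrt{ct}}.
\]
By Lemma \ref{drift}, the solution is global and uniformly bounded in $X_T$. Letting $a\to0$ and using Lemma \ref{compact}, we obtain the case $a=0$.

Finally let $\nu_j\to\nu$. Every subsequential limit of $U_{\nu_j}$ is a Type I solution with datum $\nu$. If $\nu=0$, it vanishes by Lemma \ref{drift}. Otherwise the parameters $(m_j,a_j,P_j)$ subconverge. The limit is then invariant along the limiting plane, so it equals $U_\nu$.
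\end{proof}

\section{Stability of the planar solutions}\label{stability}

\subsection{Estimates for a critical drift}

In this subsection $b=K*u$, where $u$ is a Type I solution on $(0,T]$, and $B\geq1$ is such that $|b|\leq B/\sqrt t$. For $t\leq T$ and $\varphi^t\in C_c^\infty(\R^d)$, let $\varphi$ be the bounded solution of the adjoint problem
\begin{align}\label{adjoint}
\partial_s\varphi+\Delta\varphi+b\cdot\nabla\varphi=0\quad(0<s<t),\qquad\varphi(t)=\varphi^t.
\end{align}
Local estimates give $|\nabla\varphi|\leq Cs^{-1/2}$ as $s\to0$, which would cost us a logarithm. The next lemma improves the exponent.

\begin{lem}\label{gradient}
There are $\alpha=\alpha(B)>0$ and $C=C(B)$ with the following property. If $r\geq\sqrt t$, and $\varphi^t$ is supported in $B_r(x_0)$ with $|\varphi^t|\leq1$, then
\[
|\nabla\varphi(x,s)|\leq C(t-s)^{-1/2}\,(t/s)^{1/2-\alpha}\,e^{-|x-x_0|/(2r)}.
\]
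\end{lem}

\begin{proof}
Let $\rho=\rho_{x_0,r}$ be as in \eqref{weight}. The function $\rho\exp\big((t-s)/r^2+2B(\sqrt t-\sqrt s)/r\big)$ is a supersolution of \eqref{adjoint}, so $|\varphi|\leq C\rho$. The interior gradient estimate at scale $\min\{s,t-s\}^{1/2}$ gives
\begin{align}\label{rough}
|\nabla\varphi(x,s)|\leq C\min\{s,t-s\}^{-1/2}\rho(x).
\end{align}
This suffices for $s\geq t/2$. For $s\leq t/2$ we claim that
\begin{align}\label{gain}
|\nabla\varphi(x,s)|\leq Cs^{-1/2}(s/t)^\delta,\qquad\delta=\tfrac12e^{-12B^2}.
\end{align}
The geometric mean of \eqref{rough} and \eqref{gain} then proves the lemma with $\alpha=\delta/2$.

To prove the claim we double the variables, as in \cite{IL}. Let
\[
g(y)=1-e^{-By}+\delta y,\qquad\omega(\ell,s)=L\,(s/t)^\delta\,g(\ell/\sqrt s).
\]
For $y\geq0$ we have
\[
\delta g-\tfrac y2g'+4g''+2Bg'\leq3B\delta-\tfrac14\delta y-2B^2e^{-By}<0,
\]
as one checks separately for $y\geq12B$ and $y\leq12B$. Therefore
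\begin{align}\label{omega}
\omega_s+4\omega_{\ell\ell}+2Bs^{-1/2}\omega_\ell<0.
\end{align}
Put $\Phi(x,y,s)=\varphi(x,s)-\varphi(y,s)-\omega(|x-y|,s)$. By \eqref{rough} and the bound $g(y)\geq\delta y$, we can fix $L=L(B)$ so that $\Phi\leq0$ at $s=t/2$.

Suppose that $\Phi>0$ somewhere at a time $s_0<t/2$. Let
\[
h=\gamma e^{\Lambda(t-s)}\big(\sqrt{1+|x|^2}+\sqrt{1+|y|^2}\big),\qquad\Lambda=d+B/\sqrt{s_0}.
\]
For small $\gamma>0$, the function $\Phi-h$ attains a positive maximum on $\R^{2d}\times[s_0,t/2]$, at a point where $x\neq y$ and $s<t/2$. Choose an orthonormal basis with $e_1$ parallel to $x-y$, and set
\[
\mathcal D=\partial_s+(\partial_{x_1}-\partial_{y_1})^2+\sum_{i\geq2}(\partial_{x_i}+\partial_{y_i})^2+b(x,s)\cdot\nabla_x+b(y,s)\cdot\nabla_y.
\]
At the maximum, $\mathcal D(\Phi-h)\leq0$. On the other hand, $\mathcal D$ annihilates $\varphi(x,s)-\varphi(y,s)$, we have $\mathcal Dh\leq0$, and $\mathcal D\omega<0$ at this point by \eqref{omega}. This is a contradiction. Hence $\Phi\leq0$, and \eqref{gain} follows by letting $y\to x$.
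\end{proof}

\begin{lem}\label{inhom}
Let $w\in X_T$ be a smooth solution of $\partial_tw=\Delta w-\dv(bw+F)$ with zero datum, where $\|F(t)\|_M+t\|F(t)\|_\infty\leq Nt^{-1/2}$. Then, for $\varphi$ as in \eqref{adjoint},
\begin{align}\label{represent}
\int w(t)\varphi^t=\int_0^t\!\!\int F\cdot\nabla\varphi\,dx\,ds.
\end{align}
Moreover $\|w\|_{X_T}\leq C(B)N$.
\end{lem}

\begin{proof}
Since $w$ has zero datum and bounded Morrey norm, Duhamel's formula holds from time zero:
\begin{align}\label{duhamel}
w(s)=-\dv H(s),\qquad H(s)=\int_0^se^{(s-\sigma)\Delta}(bw+F)(\sigma)\,d\sigma.
\end{align}
Here $\|H(s)\|_M=O(\sqrt s)$. By Lemma \ref{gradient},
\[
\int w(s)\varphi(s)=\int H(s)\cdot\nabla\varphi(s)=O(s^\alpha)\qquad\text{as }s\to0.
\]
Integrating $\frac d{ds}\int w\varphi=\int F\cdot\nabla\varphi$ gives \eqref{represent}. For $r\geq\sqrt t$, Lemma \ref{gradient} and \eqref{represent} yield
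\[
\int_{B_r(x_0)}|w(t)|\leq C(B)Nr^{d-2}\int_0^t(t-s)^{-1/2}(t/s)^{1/2-\alpha}s^{-1/2}\,ds\leq C(B)Nr^{d-2}.
\]
Now \eqref{moser} gives $t\|w(t)\|_\infty\leq C(B)N$, which also controls the smaller balls.
\end{proof}

\subsection{The planar spectral gap}

Fix $m\in(0,8\pi)$ and regard $G=G_m$ as a radial function of $\xi\in\R^2$. For a function $W$ on $\R^2$, let $\phi_W=-\frac1{2\pi}\log|\cdot|*W$, and put $V=\phi_G$. Since $G$ is radial, the profile equation integrates to
\begin{align}\label{G}
\nabla G=G\big(\nabla V-\tfrac\xi2\big),\qquad-\Delta V=G.
\end{align}
We write $L^2(G)=L^2(G\,d\xi)$ and $H=L^2(G^{-1}d\xi)$. Note that $H\subset L^1\cap L^2$. The map $W\mapsto\phi_W$ is bounded from $H$ to the weighted Sobolev space $H^1(G)$.

The operator $\mathcal A=\Delta+\nabla\log G\cdot\nabla$ is essentially self-adjoint on $C_c^\infty\subset L^2(G)$. Its negative is conjugate to a Schr\"odinger operator with potential $\frac14|\nabla\log G|^2+\frac12\Delta\log G$. By \eqref{G} this potential tends to infinity. So the spectrum is discrete, and $G\,d\xi$ satisfies a Poincar\'e inequality. By the spectral theorem there is $\lambda>0$ such that
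\begin{align}\label{gap}
\|\nabla e^{\sigma\mathcal A}\varphi\|_{L^2(G)}\leq C\sigma^{-1/2}e^{-\lambda\sigma}\|\varphi\|_{L^2(G)}.
\end{align}

In similarity variables, the linearisation of the planar equation at $G$ is
\[
\mathcal LW=\dv\big(G\nabla(W/G-\phi_W)\big).
\]
It is associated with the quadratic form $Q(W)=\int W^2/G-\int W\phi_W$. The coercivity of $Q$ is known, see \cite{CD,BM}. We include a short proof.

\begin{lem}\label{coercive}
If $Z\in H$ and $\int Z=0$, then $(1+G(0))^{-1}\|Z\|_H^2\leq Q(Z)\leq\|Z\|_H^2$.
\end{lem}

\begin{proof}
By density we may assume $Z\in C_c^\infty$. Then $\int Z\phi_Z=\int|\nabla\phi_Z|^2$. With $k=1+1/G(0)$, we must show that $k\int|\nabla\phi_Z|^2\leq\|Z\|_H^2$. Radial functions and functions with zero mean on circles are orthogonal for both sides, so we treat them separately. We use the elementary inequality
\begin{align}\label{hardy}
\int_0^\infty a\,(\psi')^2\,dr\geq-\int_0^\infty\frac{(ap')'}{p}\,\psi^2\,dr.
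\end{align}
It holds for positive $a$ and $p$ whenever $ap'\psi^2/p$ vanishes at both ends, which is so in the two cases below.

Let $Z$ be radial, and put $\psi(r)=\int_0^rZ(s)s\,ds$. Then
\[
\int|\nabla\phi_Z|^2=2\pi\int_0^\infty\frac{\psi^2}r\,dr,\qquad\|Z\|_H^2=2\pi\int_0^\infty\frac{(\psi')^2}{rG}\,dr.
\]
Take $a=1/(rG)$ and $p=r^2G$. By \eqref{G}, $ap'=2-r^2/2+rV'$. Hence $-(ap')'/p=(1+1/G)/r\geq k/r$, and \eqref{hardy} gives the claim.

Now let $Z$, and hence $\phi=\phi_Z$, have zero mean on circles. Take $a=r$ and $p=-V'$, so that $0<p\leq G(0)r/2$. Differentiating $-\Delta V=G$ gives
\[
-\frac{(rp')'}r+\frac p{r^2}=-G'=G\Big(p+\frac r2\Big)\geq kGp.
\]
Wirtinger's inequality and \eqref{hardy} yield $\int|\nabla\phi|^2\geq\int(\phi_r^2+\phi^2/r^2)\geq k\int G\phi^2$. Thus $\int|\nabla\phi|^2=\int Z\phi\leq k^{-1/2}\|Z\|_H\|\nabla\phi\|_2$, as required.
\end{proof}

\subsection{The Liouville theorem}

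In the following statement no decay is assumed along the plane, and $tw$ is not assumed to be small as $t\to0$.

\begin{thm}\label{liouville}
Let $\nu\in\cP$ and $U=U_\nu$. Let $w\in X_1$ be a smooth solution of
\begin{align}\label{lin}
\partial_tw=\Delta w-\dv(w\,K*U+U\,K*w)
\end{align}
with zero datum. Then $w=0$.
\end{thm}

\begin{proof}
It is enough to show that $w$ vanishes on some interval $(0,T]$. After that time the coefficients are bounded, and Gronwall's inequality in $Y$ applies.

Suppose first that $\nu=0$ or $a>0$, so that $U$ is bounded in $Y$ on $(0,1]$. Put $N=\|w\|_{X_T}$. In \eqref{duhamel} we have
\[
\|U\,K*w\|_\infty\leq CNs^{-1/2},\qquad\|w\,K*U\|_M+s\|w\,K*U\|_\infty\leq CN
\]
at time $s$. By \eqref{heat}, $\|w(t)\|_\infty\leq CNt^{-1/2}$, and therefore $\|K*w(t)\|_\infty\leq CNt^{-1/4}$. A second use of \eqref{duhamel} gives $\|w(t)\|_M\leq CNt^{1/4}$. Hence $N\leq CT^{1/4}N$, and $N=0$ for small $T$.

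We are left with $U=t^{-1}G(x'/\sqrt t)$, where $x=(x',z)$. Convolve $w$ in $z$ with a Schwartz function whose Fourier transform has compact support. The result satisfies the hypotheses of the theorem, and if all such convolutions vanish then so does $w$. We may thus assume that $w=\vartheta*_zw$ for some Schwartz function $\vartheta$. Every $z$-derivative can then be placed on $\vartheta$. In the rest of the proof, constants may depend on $m$ and $\vartheta$.

Put $\tau=\log t$ and
\[
W(\xi,z,\tau)=t\,w(\sqrt t\,\xi,z,t),\qquad\Psi(\xi,z,\tau)=\sqrt t\,(K*w)(\sqrt t\,\xi,z,t).
\]
We split $\Psi=(\Psi',\Psi'')\in\R^2\times\R^{d-2}$. Both $\Psi$ and $\nabla_z\Psi$ are bounded, and \eqref{lin} becomes
\begin{align}\label{Weq}
\partial_\tau W=\dv_\xi\big(G\nabla_\xi(W/G)-G\Psi'\big)+S,\qquad S=t\Delta_zW-\sqrt t\,G\dv_z\Psi''.
\end{align}
Define
\[
n=n(T)=\sup\big\{\|W(\cdot,z,\tau)\|_H:\ z\in\R^{d-2},\ \tau\leq\log T\big\}.
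\]
We will show that $n$ is finite and that $n\leq CT^{1/4}n$.

\emph{Step 1: $n$ is finite.} For $b=K*U$, the adjoint problem \eqref{adjoint} factorises. If $\varphi^t=\varphi_1(x'/\sqrt t)\,\varphi_2(z)$, then with $s=e^\sigma$,
\[
\varphi(x,s)=\big(e^{(\tau-\sigma)\mathcal A}\varphi_1\big)(x'/\sqrt s)\ \big(e^{(t-s)\Delta_z}\varphi_2\big)(z).
\]
Applying \eqref{represent} with $F=U\,K*w$, we find
\begin{multline}\label{split}
\iint W(\tau)\,\varphi_1\varphi_2\,d\xi\,dz\\
=\int_{-\infty}^\tau\!\iint G\Big[\Psi'\cdot\nabla e^{(\tau-\sigma)\mathcal A}\varphi_1-e^{\sigma/2}(\dv_z\Psi'')\,e^{(\tau-\sigma)\mathcal A}\varphi_1\Big]e^{(t-s)\Delta_z}\varphi_2\,d\xi\,dz\,d\sigma.
\end{multline}
By \eqref{gap}, the right-hand side is at most $C\|w\|_{X_1}\|\varphi_1\|_{L^2(G)}\|\varphi_2\|_{L^1}$. Hence $n<\infty$, and \eqref{split} extends to all $\varphi_1\in L^2(G)$.

\emph{Step 2: the drift is almost planar.} By the homogeneity of $K$ and by \eqref{descent}, the error $\mathcal R=\Psi-(\nabla\phi_W,0)$ is given by
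\[
\mathcal R(\cdot,z,\tau)=\int_{\R^{d-2}}K(\cdot,y)*_\xi\big[W(\cdot,z-\sqrt t\,y,\tau)-W(\cdot,z,\tau)\big]\,dy.
\]
Let $t\leq T$. Since $\|\nabla_zW\|_H\leq Cn$, the bracket has norm at most $Cn\,t^{1/4}|y|^{1/2}$ in $H$, and hence in $L^1\cap L^2$. For $|y|\leq1$ we estimate the convolution in $L^4$, using $\|K(\cdot,y)\|_{4/3}=C|y|^{5/2-d}$. For $|y|\geq1$ we estimate it in $L^\infty$, using $\|K(\cdot,y)\|_\infty=C|y|^{1-d}$. Both spaces embed in $L^2(G)$, and both bounds are integrable in $y$. Therefore
\begin{align}\label{error}
\|\mathcal R\|_{L^2(G)}+\|\nabla_z\mathcal R\|_{L^2(G)}\leq Cn\,t^{1/4}.
\end{align}
As $\Psi''=\mathcal R''$, it follows that $\|S\|_H\leq Cn\,t^{3/4}$. Let $q(z,\tau)=\int W\,d\xi$. Taking $\varphi_1=1$ in \eqref{split} and using \eqref{error}, we also get $|q|\leq Cn\,t^{3/4}$.

\emph{Step 3: the energy estimate.} Fix $z$. The function $W/G$ is bounded in $L^2(G)$. By \eqref{Weq}, $(\partial_\tau-\mathcal A)(W/G)$ is bounded in the dual of $H^1(G)$. Since $C_c^\infty$ is a core for $\mathcal A$, it follows that $W/G$ is the usual energy solution of this equation. In particular it lies in $L^2_{\rm loc}(d\tau;H^1(G))$, and we may test \eqref{Weq} with functions in that space. Testing with $1$ gives $\partial_\tau q=\int S$.

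Let $Z=W-qG/m$, so that $\int Z=0$. Since $\mathcal LG=-\dv(G\nabla V)$, we have
\[
\partial_\tau Z=\mathcal LZ-\dv(G\tilde{\mathcal R})+\tilde S,\qquad
\tilde{\mathcal R}=\mathcal R'+\frac qm\nabla V,\qquad\tilde S=S-\frac Gm\int S.
\]
By Step 2, $\|\tilde{\mathcal R}\|_{L^2(G)}+\|\tilde S\|_H\leq CnT^{1/4}$. Put $h=Z/G-\phi_Z$. Using $\int\tilde S=0$ and the Poincar\'e inequality, we obtain
\[
\frac12\frac d{d\tau}Q(Z)=-\int G|\nabla h|^2+\int G\tilde{\mathcal R}\cdot\nabla h+\int\tilde Sh\leq-\frac12\int G|\nabla h|^2+Cn^2T^{1/2}.
\]
The Poincar\'e inequality also gives $Q(Z)=\int Zh\leq C\|Z\|_H\|\nabla h\|_{L^2(G)}$. So $Q(Z)\leq C\int G|\nabla h|^2$ by Lemma \ref{coercive}, and
\[
\frac d{d\tau}Q(Z)\leq-c\,Q(Z)+Cn^2T^{1/2}.
\]
By Step 1, $Q(Z)$ stays bounded as $\tau\to-\infty$. Hence $Q(Z)\leq Cn^2T^{1/2}$ for all $\tau\leq\log T$. Lemma \ref{coercive} and the bound on $q$ now give $n\leq CT^{1/4}n$, so $n=0$ for small $T$.
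\end{proof}

\section{Uniform estimates for data close to the model class}\label{uniform}

\subsection{Uniqueness near the planar solutions}

For a Type I solution $u$ with datum $\mu$, define
\[
E_u(x,t)=\min_{\nu\in\cP}\Big\{\bd\big(\mu_{x,\sqrt t},\nu\big)+\big|\sqrt t\,(K*u)(x,t)-(K*U_\nu)(0,1)\big|\Big\}.
\]
The minimum is attained, by Lemma \ref{models}. The minimising measure may change with $(x,t)$. We record four properties which follow directly from Section \ref{prelim}.
\begin{enumerate}
\item[(E1)] $E_{u_{x,r}}(y,s)=E_u(x+ry,r^2s)$.
\item[(E2)] Under the convergence of Lemma \ref{compact}, $E_{u_j}\to E_u$ pointwise.
\item[(E3)] If $E_u\leq1$ on $\R^d\times(0,T]$, then $\sqrt t\,|K*u|\leq B_0+1$, and so $\|u\|_{X_T}\leq C(m_*)\|\mu\|_M$.
\item[(E4)] If $\mu\in\cP$, then $E_u\equiv0$ if and only if $u=U_\mu$.
\end{enumerate}
For (E4), note that $E_u\equiv0$ means $K*u=K*U_\mu$, and that $u=-\dv(K*u)$.

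\begin{thm}\label{unique}
For every $A>0$ there is $\eps_0=\eps_0(m_*,A)\in(0,1)$ with the following property. Let $u$ and $\tilde u$ be Type I solutions on $(0,T]$ with the same datum $\mu$, where $\|\mu\|_M\leq A$. If $E_u\leq\eps_0$ and $E_{\tilde u}\leq\eps_0$ on $\R^d\times(0,T]$, then $u=\tilde u$.
\end{thm}

\begin{proof}
Otherwise there are pairs $u_j\neq\tilde u_j$ on $(0,T_j]$ with data $\mu_j$, such that $\|\mu_j\|_M\leq A$ and $E_{u_j},E_{\tilde u_j}\leq1/j$. The number
\[
N_j=\sup_{\R^d\times(0,T_j]}\sqrt t\,|K*(u_j-\tilde u_j)|
\]
is finite and positive. Choose a point where at least half of this supremum is reached, and rescale it to $(0,1)$. Then $w_j=(u_j-\tilde u_j)/N_j$ satisfies
\begin{align}\label{normal}
\sqrt t\,|K*w_j|\leq1\quad\text{on }\R^d\times(0,1],\qquad|K*w_j|(0,1)\geq\tfrac12.
\end{align}
By (E1), (E3) and Lemma \ref{compact}, we may assume that $\mu_j$, $u_j$ and $\tilde u_j$ converge. Since $\bd(\mu_j,\cP)\leq E_{u_j}(0,1)\to0$, the limit datum $\nu$ lies in $\cP$. By (E2) and (E4), both limit solutions equal $U_\nu$.

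The function $w_j$ solves \eqref{diff} with zero datum. We apply Lemma \ref{inhom} with $b=K*u_j$ and $F=\tilde u_j\,K*w_j$. By (E3) and \eqref{normal}, it bounds $\|w_j\|_{X_1}$ independently of $j$. By Lemma \ref{compact}, a subsequence converges to a solution $w\in X_1$ of \eqref{lin} with zero datum and $|K*w|(0,1)\geq1/2$. This contradicts Theorem \ref{liouville}.
\end{proof}

\subsection{Estimates for the approximating solutions}

\begin{lem}\label{apriori}
For every $A>0$ there is $\eps_1=\eps_1(m_*,A)>0$ with the following property. Suppose that $\mu\geq0$ and $R>0$ satisfy
\begin{align}\label{flat}
\|\mu\|_M\leq A,\qquad\bd(\mu_{x,r},\cP)\leq\eps_1\quad\text{for all }x\in\R^d\text{ and }0<r\leq R.
\end{align}
Then for every $\eta>0$ we have $T_\eta>R^2$, and $E_{u_\eta}<\eps_0$ on $\R^d\times(0,R^2]$.
\end{lem}

\begin{proof}
Let $\mathcal E(t)=\sup_xE_{u_\eta}(x,t)$. This function is continuous on $(0,T_\eta)$. Indeed, the drift is uniformly continuous in time on compact subintervals, and $(\lambda,r)\mapsto\lambda_{0,r}$ is uniformly continuous when $\|\lambda\|_M\leq A$ and $r$ lies in a compact subset of $(0,\infty)$. The datum and the drift of $u_\eta$ are bounded near $t=0$, so the choice $\nu=0$ shows that $\mathcal E(t)\to0$ as $t\to0$.

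We claim that, if $\eps_1$ is small, then $\mathcal E(t)<\eps_0$ whenever $t\leq R^2$ and $t<T_\eta$. Suppose not. Then there are $\mu_j$, $R_j$ and $\eta_j$ such that \eqref{flat} holds with $\eps_1=1/j$, and such that $\mathcal E$ first reaches $\eps_0$ at a time $t_j\leq R_j^2$. Choose $x_j$ with $E_{u_{\eta_j}}(x_j,t_j)\geq\eps_0/2$, and rescale $(x_j,t_j)$ to $(0,1)$. The rescaled solutions have data
\[
e^{a_j\Delta}(\mu_j)_{x_j,\sqrt{t_j}},\qquad a_j=\eta_j/t_j.
\]
Along a subsequence, $(\mu_j)_{x_j,\sqrt{t_j}}\to\nu_0\in\cP$ and $a_j\to a\in[0,\infty]$. The data then converge to $\nu=e^{a\Delta}\nu_0$ if $a<\infty$. If $a=\infty$, they converge to $\nu=0$ by \eqref{heat}. In both cases $\nu\in\cP$ and $\|\nu\|_M\leq A$.

By (E3) and Lemma \ref{compact}, the rescaled solutions subconverge to a Type I solution $u$ on $(0,1]$ with datum $\nu$. By (E2), $E_u\leq\eps_0$ everywhere and $E_u(0,1)\geq\eps_0/2$. Theorem \ref{unique} gives $u=U_\nu$. Hence $E_u(0,1)=0$, a contradiction.

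The claim and (E3) bound $\|u_\eta(t)\|_Y$ by $C(1+1/t)$ for $t\leq R^2$, as long as the solution exists. Thus $T_\eta>R^2$.
\end{proof}

\section{The flow out of a measure concentrated in codimension two}\label{solution}

\subsection{The limit solution}

\begin{thm}\label{general}
Let $m_*<8\pi$, and let $\mu\geq0$ satisfy \eqref{flat}. As $\eta\searrow0$, the solutions $u_\eta$ converge smoothly on compact subsets of $\R^d\times(0,R^2]$ to a Type I solution $u$ with datum $\mu$, and
\[
\|u\|_{X_{R^2}}\leq C(m_*)A.
\]
It is the only Type I solution on $(0,R^2]$ with datum $\mu$ and $E_u\leq\eps_0$. The map $\mu\mapsto u$ is continuous on the set of measures satisfying \eqref{flat}, from the vague topology to locally smooth convergence.
\end{thm}

\begin{proof}
By Lemma \ref{apriori} and (E3), the $u_\eta$ satisfy the stated bound. By Lemma \ref{compact} and (E2), every sequence $\eta_j\to0$ has a subsequence along which $u_{\eta_j}$ converges to a Type I solution $u$ with datum $\mu$ and $E_u\leq\eps_0$. By Theorem \ref{unique} there is only one such solution, so the whole family converges. The same argument, applied to a convergent sequence of data, proves continuity.
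\end{proof}

\begin{rem}
If \eqref{flat} holds for every $R$, then the solution is global. This is the case when $\mu$ is carried by an entire graph over $\R^{d-2}$ with small Lipschitz constant, and its density is uniformly close to a constant $m<8\pi$. Here the smallness depends on $m$. One may also add any perturbation of small Morrey norm which keeps $\mu$ non-negative. In particular the non-negative data of \cite[Theorem 2.2]{Tu} are included, once the smallness constant there is decreased.
\end{rem}

\subsection{Tangent measures}

Let $\mu$ be as in Theorem \ref{main}, for the moment with no restriction on $\theta$. By H\"older's inequality,
\[
r^{2-d}\int_{B_r(x)}f\leq C\|f\|_{L^{d/2}(B_r(x))},
\]
and the right-hand side tends to zero with $r$, uniformly in $x$. Since $\Gamma$ is compact and $C^1$, we have $\|\mu\|_M<\infty$. Given $x_j\in\R^d$ and $r_j\to0$, one of the following holds along a subsequence.
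\begin{enumerate}
\item[(a)] $\dist(x_j,\Gamma)/r_j\to\infty$, and $\mu_{x_j,r_j}\to\nu=0$.
\item[(b)] $x_j\to p\in\Gamma$, the submanifolds $(\Gamma-x_j)/r_j$ converge locally in $C^1$ to a plane $P$ parallel to $T_p\Gamma$, and $\mu_{x_j,r_j}\to\nu=\theta(p)\Haus|_P$.
\end{enumerate}

Assume now that $\max\theta<m_*<8\pi$. Then $\sup_x\bd(\mu_{x,r},\cP)\to0$ as $r\to0$, so \eqref{flat} holds for some $A$ and $R$. Theorem \ref{general} provides a Type I solution $u$ on $(0,T]$, with $T=R^2$, and proves part (1) of Theorem \ref{main}.

\subsection{Tangent flows and uniqueness}

Put
\[
u^\sharp(x,t)=t^{-1}G_{\theta(p(x))}\big(\dist(x,\Gamma)/\sqrt t\big).
\]
By Lemma \ref{models}, $G_m$ depends continuously on $m\in[0,m_*]$ and decays at infinity uniformly in $m$. Hence $u^\sharp_{x_j,r_j}\to U_\nu$ pointwise in both cases (a) and (b).

Let $x_j\in\R^d$ and $t_j\to0$, and put $r_j=\sqrt{t_j}$. Along a subsequence, $u_{x_j,r_j}$ converges on $(0,1]$ to a Type I solution with datum $\nu$ and $E\leq\eps_0$. By Theorem \ref{unique}, this limit is $U_\nu$. Evaluating at $(0,1)$ gives $t_j(u-u^\sharp)(x_j,t_j)\to0$. This proves \eqref{profile}.

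Conversely, let $\tilde u$ be a Type I solution with datum $\mu$ which satisfies \eqref{profile}. For $x_j$ and $t_j$ as above, the rescalings $\tilde u_{x_j,r_j}$ are bounded in $X_1$, and they have the same subsequential limits as $u^\sharp_{x_j,r_j}$. By (E1), (E2) and (E4), $E_{\tilde u}(x_j,t_j)\to0$. So $E_{\tilde u}\leq\eps_0$ for small times, and Theorem \ref{unique} gives $\tilde u=u$ there. Uniqueness in $Y$ extends this equality to all later times. This proves part (3).

\section{Sharpness of the threshold}\label{sharp}

\subsection{Non-existence of Type I solutions}

We first treat a plane. The solution in the next lemma is not assumed to be invariant along the plane, so the two-dimensional virial identity does not apply directly. We show that dependence on $z$ contributes a term with a favourable sign.

\begin{lem}\label{noplane}
If $m\geq8\pi$, there is no Type I solution on $(0,1]$ with datum $\nu=m\,\Haus|_{\{x'=0\}}$.
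\end{lem}

\begin{proof}
Let $u$ be such a solution. Write $b=K*u=(b',b'')$ and
\[
b_0=K*\nu=\Big(-\frac{m\,x'}{2\pi|x'|^2},0\Big).
\]
By \eqref{pointwise},
\begin{align}\label{decay}
u\leq Ct^{-1}e^{-|x'|/(2\sqrt t)}.
\end{align}
We claim that
\begin{align}\label{far}
\sup\big\{|x'|\,|b-b_0|:\ |x'|\geq R,\ 0<t\leq1\big\}\to0\qquad\text{as }R\to\infty.
\end{align}
Indeed, take $(x_j',z_j,t_j)$ with $r_j=|x_j'|\to\infty$. Consider $u_{(0,z_j),r_j}$ at the time $t_j/r_j^2$, which tends to zero. These functions have bounded Morrey norm and converge vaguely to $\nu$, by \eqref{attain}. They tend to zero uniformly on $\{|x'|\geq1/2\}$, by \eqref{decay}. So their drifts converge to $b_0$ uniformly on the circle $\{|x'|=1,\ z=0\}$. This proves \eqref{far}.

The field $b$ is curl-free and $\dv b=-u$. Hence $ub=-\dv\mathbb T(b)$, where $\mathbb T(b)=b\otimes b-\frac12|b|^2I$ is the usual stress tensor. For $\varphi\in C_c^\infty(\R^d)$ it follows that
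\begin{align}\label{virial}
\frac d{dt}\int\varphi\,u=\int u\,\Delta\varphi+\int\mathbb T(b):\nabla^2\varphi.
\end{align}
Fix a smooth radial function $\psi\geq0$ on $\R^2$, supported in $B_2$ and equal to $|x'|^2/2$ on $B_1$. Fix also $0\leq\chi\in C_c^\infty(\R^{d-2})$ with $\int\chi=1$. For $L\geq R\geq1$, take $\varphi=\psi_R\chi_L$, where
\[
\psi_R(x')=R^2\psi(x'/R),\qquad\chi_L(z)=L^{2-d}\chi(z/L).
\]
Fix $t_1\in(0,1)$. For $t\in[t_1,1]$ both $u$ and $b$ are bounded. So the terms of \eqref{virial} in which a derivative falls on $\chi_L$ are at most $C(R,t_1)/L$.

For every $\zeta\in C_c^\infty(\R^2)$, estimate \eqref{attain} gives
\begin{align}\label{average}
\Big|\int\zeta(x'/R)\chi_L(z)\,u(t)-m\,\zeta(0)\Big|\leq\frac{C(\zeta)}R.
\end{align}
With $\zeta=\Delta\psi$ we obtain $\int\chi_L\,u\,\Delta\psi_R=2m+O(1/R)$.

On $\{|x'|\leq R\}$ we have
\[
\mathbb T(b):\nabla^2\psi_R=|b'|^2-|b|^2=-|b''|^2\leq0.
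\]
On $\{R\leq|x'|\leq2R\}$ we may replace $b$ by $b_0$, by \eqref{far}. The error in the integral tends to zero as $R\to\infty$, uniformly in $L$ and $t$. Moreover,
\[
\int_{|x'|\geq R}\mathbb T(b_0):\nabla^2\psi_R\,dx'=\frac{m^2}{4\pi}\int_R^\infty\Big(\frac{\psi_R'}r\Big)'dr=-\frac{m^2}{4\pi}.
\]
Finally, $\int\varphi\,u(t_1)\leq Ct_1$ by \eqref{decay}. We integrate \eqref{virial} over $[t_1,1]$, and let $L\to\infty$, then $R\to\infty$, then $t_1\to0$. This gives
\begin{align}\label{upper}
\limsup_{R\to\infty}\ \limsup_{L\to\infty}\int\psi_R\chi_L\,u(1)\leq2m\Big(1-\frac m{8\pi}\Big)\leq0.
\end{align}

Now take $\zeta$ supported in $B_1$, with $0\leq\zeta\leq1$ and $\zeta(0)=1$. For every $\varrho>0$ we have $\psi_R\geq\frac12\varrho^2\big(\zeta(x'/R)-\mathbf 1_{\{|x'|\leq\varrho\}}\big)$. By \eqref{average},
\[
\int\psi_R\chi_L\,u(1)\geq\frac{\varrho^2}2\Big(m-\frac CR-\pi\varrho^2\|u(1)\|_\infty\Big).
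\]
For a fixed small $\varrho$, this contradicts \eqref{upper}.
\end{proof}

Let $\mu$ be as in Theorem \ref{main}, with $\theta(p)\geq8\pi$ at some $p\in\Gamma$. Suppose that $u$ is a Type I solution with datum $\mu$. For small $r$ the rescalings $u_{p,r}$ are bounded in $X_1$. By Lemma \ref{compact}, they subconverge as $r\to0$ to a Type I solution with datum $\theta(p)\Haus|_{T_p\Gamma}$. This contradicts Lemma \ref{noplane}, so the condition $\max\theta<8\pi$ is necessary.

\subsection{Lifespan of the approximating solutions}

Assume that $f=0$ and
\[
c_0=\frac1{8\pi}\int_\Gamma\theta(\theta-8\pi)\,d\Haus>0.
\]
We combine the free energy with the second moment, following Calvez--Corrias--Ebde \cite{CCE}. Let $M_0=\mu(\R^d)$ and $v_\eta=(-\Delta)^{-1}u_\eta$, and put
\[
I=\int|x|^2u_\eta,\qquad\mathcal S=\int u_\eta\log u_\eta,\qquad\mathcal W=\frac12\int u_\eta v_\eta.
\]
On $[0,T_\eta)$ the free energy $\mathcal F=\mathcal S-\mathcal W$ is non-increasing, and
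\[
I'=2dM_0-2(d-2)\mathcal W.
\]

By \eqref{heat}, $\mathcal S(0)\leq M_0\log(C/\eta)$. By case (b) in Section \ref{solution}, $4\pi s\,e^{s\Delta}\mu\to\theta$ uniformly on $\Gamma$ as $s\to0$. Therefore
\[
\mathcal W(0)=\frac12\int_{2\eta}^\infty\!\int e^{s\Delta}\mu\,d\mu\,ds\geq\Big(\frac1{8\pi}\int_\Gamma\theta^2\,d\Haus-o(1)\Big)|\log\eta|.
\]
So $\mathcal F(0)\leq-\frac12c_0|\log\eta|$ for small $\eta$.

The inequality $y\log y+|x|^2y\geq-e^{-|x|^2-1}$ gives $\mathcal S\geq-I-C$. Since $\mathcal W=\mathcal S-\mathcal F\geq\mathcal S-\mathcal F(0)$, we find
\[
I'\leq C(1+I)-(d-2)c_0|\log\eta|.
\]
The initial value $I(0)$ is bounded for $\eta\leq1$. For small $\eta$ it follows that $I'\leq-\frac12c_0|\log\eta|$ on all of $[0,T_\eta)$. As $I\geq0$, we conclude that $T_\eta\leq C/|\log\eta|$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
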